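\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\im}{Im}
\newcommand{\mv}{\mathbf v}
\newcommand{\mw}{\mathbf w}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
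\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Monodromy and Hodge structures of moduli spaces of stable sheaves on bielliptic and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The motive of a smooth projective moduli space of stable sheaves on a K3 or abelian surface is generated by the motive of the surface. We show that this fails, in the strongest possible way, for the other two classes of surfaces of Kodaira dimension zero. Let $S$ be a very general bielliptic surface, and let $\mv$ be a primitive Mukai vector with $\mv^2\geqslant4$ whose rank and fiber degree are divisible by the order of $K_S$. Apart from two explicit series of vectors, the moduli space has a component whose Albanese fiber $F$ has transcendental Hodge structure with full symplectic Mumford--Tate group. Hence $F$ is neither motivated by varieties of smaller dimension nor dominated by a product of such varieties. A weaker bound holds for the two remaining series. When $K_S$ has prime order and $\mv^2\geqslant6$, this decides exactly which moduli spaces are birational to $\Pic^0(S)\times\Hilb^{\mv^2/2}(S)$. We also obtain the full symplectic group for the Calabi--Yau moduli spaces on a very general Enriques surface.
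\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Much of what is known about the cohomology of moduli spaces of sheaves on a surface comes from expressing it through the cohomology of the surface. For Hilbert schemes of points this is done by the G\"ottsche--Soergel formula \cite{GS93}. For smooth projective moduli spaces of stable sheaves on K3 and abelian surfaces, Markman proved that tautological classes generate the cohomology \cite{Mar02}. Arapura \cite{Ara06} and B\"ulles \cite{Bul20} used his method to show that the motives of these spaces are generated by the motive of the surface.

On Enriques and bielliptic surfaces, only some moduli spaces are known to be related to Hilbert schemes. On an Enriques surface, those with primitive Mukai vector of odd rank are birational to Hilbert schemes. In even rank one meets the Calabi--Yau manifolds of Sacc\`a instead \cite{Sac19,Bec20,NY20}. Zowislok expected even rank to be further from the Hilbert scheme case \cite{Zow12}. On a bielliptic surface $S$, Nuer reduced primitive Mukai vectors to a list of normal forms and asked about the topology and the Albanese fibers of the moduli spaces \cite{Nue25}. Piskunov showed that, for a large class of vectors, the first two Betti numbers agree with those of $\Pic^0(S)\times\Hilb^n(S)$ \cite{Pis26}. He also determined the rank-zero vectors that a Fourier--Mukai transform takes to rank one. This leaves open whether the other moduli spaces can be built from the surface in some other way.

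We show that a large class of them cannot. The reason is that they become singular along Noether--Lefschetz divisors of the canonical cover, where the surface itself stays smooth. We find such divisors along which the only new singularities are a single orbit of nodes. The local monodromy is then a symplectic transvection, and this determines the Mumford--Tate group.

\subsection*{Main results}

Let $S=(A\times B)/G$ be a bielliptic surface with Albanese morphism $p:S\to E=A/G$. Let $k$ be the order of $K_S$, and let $\pi:X\to S$ be the canonical cover. We call $S$ \emph{very general} if $A$ lies outside a countable set of elliptic curves depending on $B$, and if $B$ has no complex multiplication when $k=2$.

For a Mukai vector $\mv=(r,c,\chi)$, let $d=c\cdot B$ be its degree on a fiber of $p$.

\begin{definition*}
The vector $\mv$ is \emph{induced} if $k\mid r$ and $k\mid d$. By Lemma~\ref{lem:push}, this means that $\mv=\pi_*\mw$ for some $\mw\in H^{\mathrm{ev}}(X,\zz)$, which need not be algebraic. An induced vector is \emph{exceptional} if $\mw$ can be chosen invariant under the deck group and, in addition,
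$$
k=3,\qquad\text{or}\qquad k=2\ \text{ and }\ \mv^2\equiv4\pmod 8.
$$
\end{definition*}

For a projective variety $Z$ of dimension $m$ with a resolution $\widetilde Z$, let $T(Z)$ be the smallest rational Hodge substructure of $H^m(\widetilde Z,\qq)$ whose complexification contains $H^{m,0}(\widetilde Z)$. It is a birational invariant.

\begin{maintheorem}\label{thm:A}
Let $S$ be a very general bielliptic surface. Let $\mv$ be a primitive induced Mukai vector with $\mv^2\geqslant4$ which is not exceptional, and let $H$ be $\mv$-generic. Then $M_{H,S}(\mv)$ has a connected component $M^\circ$ whose Albanese fiber $F$ is a normal variety of dimension $m=\mv^2-1$ with trivial canonical bundle, and
$$
\MT\bigl(T(F)\bigr)=\GSp\bigl(T(F)\bigr).
$$
Moreover:
\begin{enumerate}
\item The Hodge structure $T(F)$ occurs in the cohomology of a resolution of $M^\circ$. It does not lie in the Tannakian category generated by the cohomology of all smooth projective varieties of dimension less than $m$.
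\item Neither $F$ nor $M^\circ$ is dominated by a product of varieties of dimension less than $m$.
\item A finite quasi-\'etale cover of $F$ is a Calabi--Yau variety in the sense of \cite{GGK19}.
\end{enumerate}
\end{maintheorem}

The variety $F$ is smooth whenever $k\nmid\pi^*\mv$, and smooth examples occur in every odd dimension $m\geqslant3$. For these, tautological classes do not generate the cohomology, and no formula can express the Hodge structure of $M^\circ$ through those of $S$ and $X$. When $\mv$ is admissible in the sense of \cite{Pis26}, one may take for $M^\circ$ the distinguished component defined there; see Remark~\ref{rem:components}.

For exceptional vectors we lose about half of the range.

\begin{maintheorem}\label{thm:B}
Let $S$ be a very general bielliptic surface, let $\mv$ be a primitive exceptional Mukai vector with $\mv^2=2n\geqslant6$, and let $H$ be $\mv$-generic. Then some component of $M_{H,S}(\mv)$ is not dominated by any product of varieties of dimension less than $n-1$.
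\end{maintheorem}

Together, the two theorems settle the comparison with Hilbert schemes when $k$ is prime.

\begin{maintheorem}\label{thm:C}
Let $S$ be a very general bielliptic surface with $k\in\{2,3\}$. Let $\mv$ be a primitive Mukai vector with $\mv^2=2n\geqslant6$, and let $H$ be $\mv$-generic. The following are equivalent:
\begin{enumerate}
\item $\gcd(k,r,d)=1$;
\item $M_{H,S}(\mv)$ is birational to $\Pic^0(S)\times\Hilb^n(S)$;
\item every component of $M_{H,S}(\mv)$ is dominated by an abelian variety.
\end{enumerate}
\end{maintheorem}

The same method applies to Sacc\`a's Calabi--Yau manifolds and to their analogues of positive rank.

\begin{maintheorem}\label{thm:D}
Let $S$ be a very general Enriques surface. Let $\mv$ be a primitive Mukai vector of even rank with $\mv^2\geqslant2$ and $c_1(\mv)\notin2\Num(S)$, and let $H$ be $\mv$-generic. Then the Calabi--Yau manifold $M=M_{H,S}(\mv)$ satisfies
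$$
\MT\bigl(T(M)\bigr)=\GSp\bigl(T(M)\bigr).
$$
In particular, the motive of $M$ is not generated by varieties of smaller dimension, and $M$ is not dominated by a product of such varieties.
\end{maintheorem}

Several ingredients come from earlier work. The singular points of these moduli spaces were identified as pushforwards from $X$ by Kim \cite{Kim98} and Nuer \cite{Nue25}, and their local equations were studied by Yamada \cite{Yam14}. We need the exact rank of these equations and their behavior in families, so we prove Lemma~\ref{lem:local} in full. The use of Picard--Lefschetz transformations to show that a Hodge structure does not come from abelian varieties is due to Deligne \cite{Del72}. The obstruction to domination by products is due to Schoen \cite{Sch96}. What is new here is the construction of suitable degenerations of the moduli spaces, in Proposition~\ref{prop:lift} and Section~\ref{sec:enriques}, and its application to their Hodge theory.

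\subsection*{Open questions}

\begin{enumerate}
\item \textbf{Intermediate vectors.} If $k\in\{4,6\}$ and $1<\gcd(k,r,d)<k$, then the moduli space is smooth for every $S$, and our method gives nothing. Is its motive generated by abelian varieties?
\item \textbf{Exceptional vectors.} Does Theorem~\ref{thm:A} hold for the vectors of Theorem~\ref{thm:B}?
\item \textbf{Size of the monodromy.} We do not compute the Hodge numbers of $T(F)$. What are they, and is the monodromy group arithmetic or thin?
\end{enumerate}

\subsection*{Organization of the text}

Section~\ref{sec:prelim} describes the singularities and the canonical bundle of the moduli spaces. Section~\ref{sec:lifts} studies the lifts of a Mukai vector to the canonical cover. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:monodromy}, and Theorem~\ref{thm:D} in Section~\ref{sec:enriques}. Appendix~\ref{app} contains the Hodge-theoretic statements used along the way.

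\subsection*{Conventions and Notations}

We work over $\cc$. A Mukai vector records $c_1$ in $H^2(S,\zz)$, including torsion, while primitivity is meant numerically. The vector $\mv$ always has positive rank, or rank zero with $c_1$ effective and $\chi\neq0$. A polarization is $\mv$-generic if it lies on no numerical wall. For primitive $\mv$, semistability then equals stability on every polarized deformation of the surface. A variety $Z$ is \emph{dominated} by $Y$ if there is a dominant rational map $Y\dashrightarrow Z$. We write $\MT$ for the Mumford--Tate group and $\Delta$ for a small disc with coordinate $z$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sheaves on the canonical cover}

We refer to \cite[Section~2]{Nue25} for the basic facts on bielliptic surfaces. The letters $A$ and $B$ also denote the fiber classes of the two elliptic fibrations, so that $A\cdot B=|G|$. Put $\lambda=|G|/k$, which divides $k$. The lattice $\Num(S)$ is a hyperbolic plane with basis $A_0=A/k$ and $B_0=B/\lambda$. The bundle $K_S$ lies in $\Pic^0(S)=p^*\Pic^0(E)$. We fix a generator $g$ of the deck group of $\pi$.

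\begin{lemma}\label{lem:exist}
Let $(X,H)$ be a polarized abelian surface, and let $\mw$ be a primitive algebraic Mukai vector with $\mw^2\in\{0,2\}$. Assume that $\mw$ has positive rank, or rank zero and $c_1(\mw)\cdot H>0$. Then the moduli space of $H$-semistable sheaves with vector $\mw$ is nonempty. If $\mw^2=0$, it is a connected surface.
\end{lemma}

\begin{proof}
For $\mw^2=0$, these sheaves are the simple semihomogeneous bundles of a given slope \cite{Muk78}, or the stable bundles of given rank and degree on the translates of an elliptic curve. In both cases they form one orbit of $X\times\Pic^0(X)$.

Let $\mw^2=2$. In rank zero, take a semistable sheaf of rank one on a theta divisor. In positive rank, twisted semistable sheaves exist for a general twist, by \cite{Yos01,Yos03}. If the twist is small, they are $H$-semistable.
\end{proof}

\subsection{Singularities in families}

\begin{lemma}\label{lem:local}
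Consider a polarized family of bielliptic or Enriques surfaces over $\Delta$ with central fiber $(S,H)$. Let $\mv$ be primitive, let $H$ be $\mv$-generic, and let $\cM\to\Delta$ be the relative moduli space. Let $\cE\in M_{H,S}(\mv)$.
\begin{enumerate}
\item If $\cE\not\cong\cE\otimes K_S$, then $\cM\to\Delta$ is smooth at $\cE$, of relative dimension $\mv^2+1$.
\item Otherwise $\cE\cong\pi_*\cG$ for a stable sheaf $\cG$ on $X$, unique up to the deck group. Let $\mw=\mv(\cG)$. Near $\cE$, the space $\cM$ is a hypersurface
\begin{equation}\label{eq:local}
x_1^2+\dots+x_\rho^2=h(y,z),\qquad \rho=\mv^2-\mw^2,\quad y\in\cc^{\mw^2+2},
\end{equation}
with $h(y,0)=0$. If $g^*\mw=\mw$, then $h=0$.
\item Every $\pi^*H$-semistable sheaf $\cG$ with $\mv(\pi_*\cG)=\mv$ gives a point as in (2).
\end{enumerate}
\end{lemma}

\begin{proof}
The obstruction space is $\Ext^2(\cE,\cE)=\Hom(\cE,\cE\otimes K_S)^\vee$, which proves (1).

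Let $\varphi:\cE\to\cE\otimes K_S$ be an isomorphism, scaled so that $\varphi^k=1$. It makes $\cE$ a $\pi_*\cO_X$-module, so $\cE=\pi_*\cG$. The sheaf $\cG$ is stable because $\pi_*$ is exact and preserves Hilbert polynomials. Uniqueness follows from
$$
\pi^*\pi_*\cG=\bigoplus_j g^{j*}\cG.
$$
This formula also shows that $\pi_*$ preserves semistability, which gives (3).

In case (2) the obstruction space is a line. Hence $\cM$ is cut out in a neighborhood of the origin of $\Ext^1(\cE,\cE)\times\Delta$ by one equation. For $z=0$ its quadratic term is the Yoneda square $\beta(\xi,\xi)$, where
$$
\beta(\xi,\eta)=\operatorname{tr}(\varphi\circ\xi\circ\eta)\in H^2(S,K_S).
$$
The form $\beta$ is nondegenerate by Serre duality. Put $\nu(\eta)=\varphi^{-1}\circ(\eta\otimes K_S)\circ\varphi$. Graded cyclicity of the trace gives $\beta(\xi,\eta)=-\beta(\nu\eta,\xi)$, and therefore
$$
\beta(\xi,\eta)+\beta(\eta,\xi)=\beta(\eta-\nu\eta,\xi).
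$$
So the radical of the quadratic term is $\ker(1-\nu)$. In the decomposition
$$
\Ext^1_S(\cE,\cE)=\bigoplus_{j=0}^{k-1}\Ext^1_X(g^{j*}\cG,\cG),
$$
the operator $\nu$ acts on the $j$-th summand by the $j$-th power of a primitive $k$-th root of unity. Thus the radical is $\Ext^1_X(\cG,\cG)$, of dimension $\mw^2+2$. The whole space has dimension $\mv^2+2$. The splitting lemma with parameters now gives \eqref{eq:local}.

The pushforwards of the deformations of $\cG$ form a family of singular points of $M_{H,S}(\mv)$ of dimension $\mw^2+2$. All singular points lie in $\{x=0,\ h=0\}$, so $h(y,0)=0$. If $\mw$ is invariant, it stays algebraic over $\Delta$. The relative moduli space of stable sheaves with vector $\mw$ is then smooth over $\Delta$, since the trace identifies the obstruction to deforming $\cG$ with the obstruction to deforming $\det\cG$ \cite{Muk84}. The same dimension count then applies for every $z$.
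\end{proof}

\begin{corollary}\label{cor:normal}
Let $S$ be any bielliptic surface, let $\mv$ be as in Theorem~\ref{thm:A} or~\ref{thm:B}, and let $H$ be $\mv$-generic. Then $M_{H,S}(\mv)$ is normal and Gorenstein, with canonical singularities.
\end{corollary}

\begin{proof}
At a singular point write $\mw=\frac1k\pi^*\mv+t$. Then $t$ is a rational divisor class orthogonal to $\pi^*H$. By the Hodge index theorem, $\mw^2\leqslant\mv^2/k$, with equality only for $t=0$. The number $\rho=\mv^2-\mw^2$ is even. It is therefore at least $4$, unless $k=2$, $\mv^2=4$ and $t=0$. In that case $\mv$ is exceptional with $\mv^2=4$, which both theorems exclude. So locally the moduli space is the product of a smooth germ and a quadric cone of rank at least $4$.
\end{proof}

\subsection{Translations and the canonical bundle}\label{subsec:translations}

Keep the assumptions of Corollary~\ref{cor:normal}, and put $M=M_{H,S}(\mv)$. The abelian surface
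$$
Q=A\times\Pic^0(E)
$$
acts on $M$ by translation and tensor product. Let $D$ be a general fiber of $S\to B/G$; it is invariant under $A$. Following Yoshioka's construction for abelian surfaces \cite{Yos01}, define
$$
\mathfrak a:M\longrightarrow\Pic(E)\times\Pic(E),\qquad
\cE\longmapsto\bigl(\det Rp_*\cE,\ \det Rp_*\cE(D)\bigr).
$$
The two complexes have rank and degree $(d,\chi)$ and $(d+r|G|,\ \chi+c\cdot A)$. Since
$$
d(\chi+c\cdot A)-(d+r|G|)\chi=\tfrac12|G|\,\mv^2\neq0,
$$
the morphism $\mathfrak a$ is equivariant for an isogeny $Q\to\Pic^0(E)^2$.

Let $F$ be a connected component of a fiber of $\mathfrak a$, and let $\Gamma\subset Q$ be its stabilizer. Then $\Gamma$ is finite, and
\begin{equation}\label{eq:product}
M^\circ=(Q\times F)/\Gamma
\end{equation}
is a connected component of $M$.

\begin{proposition}\label{prop:canonical}
The canonical bundle of $M$ is trivial. The canonical bundle of $F$ has a $\Gamma$-invariant section without zeros.
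\end{proposition}

\begin{proof}
The numerical Mukai lattice is unimodular and $\mv$ is primitive, so there is a universal sheaf $\cU$ on $S\times M$. Let $q$ be the projection to $M$. For $L\in\Pic^0(S)$, put
$$
\mathcal D(L)=\det Rq_*R\mathcal Hom(\cU,\cU\otimes L).
$$
On the smooth locus, $\mathcal D(\cO_S)=K_M$.

Let $\widetilde M$ be a resolution of a component of $M$. The assignment $L\mapsto\mathcal D(L)\otimes\mathcal D(\cO_S)^{-1}$ is a homomorphism $\psi:\Pic^0(S)\to\Pic^0(\widetilde M)$. By Grothendieck--Riemann--Roch, the induced map $H^1(S,\zz)\to H^1(\widetilde M,\zz)$ is, up to sign,
$$
\gamma\longmapsto q_*\Bigl(\gamma\cup\bigl((r-1)c_1(\cU)^2-2r\,c_2(\cU)\bigr)\Bigr).
$$
The component of $c_1(\cU)^2$ in $H^3(S)\otimes H^1(\widetilde M)$ is $2c\cup c'$, where $c'$ is the component of $c_1(\cU)$ in $H^1(S)\otimes H^1(\widetilde M)$. A product of two classes in $H^1(S,\zz)$ is a multiple of $B$. Hence the first term is divisible by $2d$, and the second by $2r$. As $\mv$ is induced, $\psi$ kills all $2k$-torsion points.

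Choose $L\in\Pic^0(S)$ with $L^2\cong K_S$. Then $\psi(L)=0$, so $K_M\cong\mathcal D(L)$ on the smooth locus. A smooth point $\cE$ satisfies $\cE\not\cong\cE\otimes K_S$, and hence $\cE\not\cong\cE\otimes L$. So $\Hom(\cE,\cE\otimes L)$ vanishes, as does its Serre dual $\Ext^2(\cE,\cE\otimes L)$. The spaces $\Ext^1(\cE,\cE\otimes L)$ thus form a vector bundle. Serre duality gives it a nondegenerate alternating form with values in $H^2(S,K_S)$, whose Pfaffian trivializes $\mathcal D(L)$. Since $M$ is normal, $K_M$ is trivial.

The abelian variety $Q$ acts trivially on the line $H^0(M^\circ,K_{M^\circ})$. Dividing a generator by an invariant two-form on the target of $\mathfrak a$ gives the required section on $F$.
\end{proof}

\section{Lifts of Mukai vectors}\label{sec:lifts}

Fix $B$, the real torus underlying $A$, and the action of $G$. Varying the complex structure of $A$ gives surfaces $S_\tau$ with canonical covers $X_\tau$, for $\tau$ in the upper half-plane. We identify their integral cohomology groups with those of $S$ and $X$. On Mukai vectors the pushforward is
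$$
\pi_*(r',c',\chi')=(kr',\pi_*c',\chi'),
$$
because $c_1(K_S)=0$ in $H^2(S,\zz)$. A \emph{lift} of $\mv$ is a class $\mw\in H^{\mathrm{ev}}(X,\zz)$ with $\pi_*\mw=\mv$. The only possible invariant lift is $\frac1k\pi^*\mv$.

\begin{proposition}\label{prop:lift}
Let $\mv$ be as in Theorem~\ref{thm:A} or~\ref{thm:B}. If $k=2$, assume that $B$ has no complex multiplication. Then there is a point $\tau_0$ with the following property. Let $W$ be the set of non-invariant lifts of $\mv$ which are algebraic on $X_{\tau_0}$ and have nonnegative square.
\begin{enumerate}
\item If $\mv$ is not exceptional, then $W$ is a single orbit of the deck group, and its elements are isotropic.
\item If $\mv$ is exceptional, then $W$ is nonempty. Its elements all have square $0$ if $k=3$, and square $2$ if $k=2$.
\end{enumerate}
\end{proposition}

We first compute $\pi_*$ on integral homology. Put $V=H_1(B,\zz)$. Choose a positively oriented basis $\varepsilon_1,\varepsilon_2$ of $\pi_1(E)$ such that $\varepsilon_1$ acts on $V$ by an element $\zeta$ of order $k$ and $\varepsilon_2$ acts trivially. The surface $X$ is the pullback of $S$ to the cover $E'\to E$ whose fundamental group is generated by $a_1=k\varepsilon_1$ and $a_2=\varepsilon_2$. We identify $H_2$ with $H^2$. The orthogonal complement of the invariant classes in $H^2(X,\qq)$ is $H_1(E',\qq)\otimes V$, and
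$$
(a_1\otimes b_1+a_2\otimes b_2)^2=-2\,b_1\cdot b_2.
$$

\begin{lemma}\label{lem:push}
The image of $\pi_*:H_2(X,\zz)\to H_2(S,\zz)$ consists of the classes $c$ with $k\mid c\cdot B$. Its kernel is
$$
K=(a_1\otimes V)\oplus\bigl(a_2\otimes(1-\zeta)V\bigr).
$$
\end{lemma}

\begin{proof}
Let $\Phi_X$ and $\Phi_S$ be the kernels of $H_2(X,\zz)\to H_2(E',\zz)$ and $H_2(S,\zz)\to H_2(E,\zz)$. By the Leray--Serre spectral sequence, $\pi_*$ maps the first of the exact sequences
\begin{gather*}
0\to\zz[B]\to\Phi_X\to H_1(E',V)\to0,\\
0\to\zz[B]\to\Phi_S\to H_1(E,V)\to0
\end{gather*}
to the second, and it is the identity on $\zz[B]$. Since $V^\zeta=0$, the K\"unneth formula gives $H_1(E,V)=V/(1-\zeta)V$. The map on the right sends $a_1\otimes b_1+a_2\otimes b_2$ to the class of $b_2$.

Hence $\Phi_X\to\Phi_S$ is surjective, and $\ker\pi_*$ projects isomorphically onto $K\subset H_1(E',V)$. As $\ker\pi_*$ lies in $H_1(E',\qq)\otimes V$, it equals $K$. Finally, $H_2(X,\zz)\to H_2(E',\zz)$ is surjective and $E'\to E$ has degree $k$. This gives the image.
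\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Put $n=\mv^2/2$. Write each lift as
$$
\mw=\tfrac1k\pi^*\mv+t,\qquad t=a_1\otimes b_1+a_2\otimes b_2,\qquad b_1,b_2\in V_\qq.
$$
The classes $t$ form a coset $\mathcal C$ of $K$, and they pair integrally with $K$. Thus $\mathcal C$ is given by
$$
b_1\in\beta_1+V,\qquad b_2\in\beta_2+(1-\zeta)V,
$$
for some $\beta_1\in(1-\zeta)^{-1}V$ and $\beta_2\in V$. The Mukai lattice of $X$ is even, so
\begin{equation}\label{eq:square}
\tfrac12\mw^2=\tfrac nk-b_1\cdot b_2\in\zz.
\end{equation}

Call a nonzero $b\in V$ a \emph{generator} if $\qq(\zeta)b\cap V=\zz[\zeta]b$. For $k=2$ this means that $b$ is primitive. For $k>2$ it means that $V=\zz[\zeta]b$. A generator satisfies $b\cdot V=\zz$, and every nonzero class in $V/(1-\zeta)V$ contains a generator. We choose $t\in\mathcal C$ in one of three ways.

\emph{Case (a): $\beta_2\notin(1-\zeta)V$.} Take $b_2$ to be a generator. By \eqref{eq:square}, we can choose $b_1\in\beta_1+V$ with $\mw^2=0$.

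\emph{Case (b): $\beta_2\in(1-\zeta)V$ and $\beta_1\notin V$.} Take $b_1$ such that $(1-\zeta)b_1$ is a generator. Then
$$
b_1\cdot(1-\zeta)V=(1-\zeta^{-1})b_1\cdot V=\zz,
$$
so we can choose $b_2$ with $\mw^2=0$.

\emph{Case (c): $\mathcal C=K$.} This is the case in which $\mv$ has an invariant lift, and then $k\mid n$. Take $b_1$ to be a generator. For $k>2$ we have $b_1\cdot(1-\zeta)b_1=\pm1$. For $k=2$ we have $b_1\cdot(1-\zeta)V=2\zz$. So we can choose $b_2$ with $\mw^2=0$, unless $k=2$ and $n/2$ is odd. In that situation $n\geqslant6$, and we choose $b_2$ with $\mw^2=2$.

In every case $b_1\cdot b_2>0$. Let $\omega_B:V_\qq\to\cc$ be the period map of a holomorphic one-form on $B$, and let $\tau$ be the ratio of the periods of $a_2$ and $a_1$. The class $t$ is algebraic on $X_\tau$ exactly when $\omega_B(b_1)+\tau\,\omega_B(b_2)=0$. Since $b_1\cdot b_2>0$, the solution
$$
\tau_0=-\omega_B(b_1)/\omega_B(b_2)
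$$
lies in the upper half-plane.

Suppose that $a_1\otimes b_1'+a_2\otimes b_2'$ is also algebraic at $\tau_0$. Then $\omega_B(b_i')=\alpha\,\omega_B(b_i)$ for $i=1,2$ and some $\alpha\in\cc$. Multiplication by $\alpha$ preserves $\omega_B(V_\qq)$, so $\alpha\in\operatorname{End}(B)_\qq=\qq(\zeta)$. The algebraic lifts at $\tau_0$ are therefore the classes
$$
\mw_\alpha=\tfrac1k\pi^*\mv+\alpha t,\qquad\alpha\in\qq(\zeta),\quad\alpha t\in\mathcal C.
$$
Our choice of a generator forces $\alpha\in\zz[\zeta]$. In cases (a) and (b) it also forces $\alpha\equiv1\pmod{1-\zeta}$. We have
$$
\tfrac12\mw_\alpha^2=\tfrac nk-|\alpha|^2\,b_1\cdot b_2,
$$
and this is nonnegative only if $\alpha$ is zero or a unit. When $\mw^2=2$, this last step uses $n\geqslant6$. This proves (2).

For $k=2,4,6$, every unit of $\zz[\zeta]$ is a power of $\zeta$. For $k=3$, the same is true of every unit congruent to $1$ modulo $1-\zeta$. The deck group acts on $t$ through the powers of $\zeta$, so (1) follows.
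\end{proof}

\section{Monodromy of the moduli spaces}\label{sec:monodromy}

\subsection{The family of Albanese fibers}\label{subsec:family}

Let $\mv$ and $B$ be as in Proposition~\ref{prop:lift}, and let $H$ be $\mv$-generic. Put $n=\mv^2/2$ and $m=2n-1$.

The surfaces $S_\tau$ form a polarized algebraic family over a fine modular curve $Y$. We freely replace $Y$ by a connected finite \'etale cover, so we may assume that $H^2(S_\tau,\zz)$ is constant. Let $\cM\to Y$ be the relative moduli space. It is projective. By Lemma~\ref{lem:local} and Corollary~\ref{cor:normal}, it is flat with normal fibers.

The constructions of Subsection~\ref{subsec:translations} work over $Y$. The inverse image under $\mathfrak a$ of a section of its target is again flat with normal fibers. After a further cover, its connected components have connected fibers.

By Lemmas~\ref{lem:exist} and~\ref{lem:local}, every $\mw\in W$ gives a nonempty $Q$-invariant set of singular points of $\cM_{\tau_0}$. Choose a connected component $\cF\to Y$ of the inverse image above which meets one of these sets. We may assume that its stabilizer $\Gamma$ is constant.

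The group $Q$ preserves each component of the singular locus of a fiber of $\cM$. Hence $\mathfrak a$ is a submersion on each such component. It follows that $\cF$ also has local equations \eqref{eq:local}, now with $y\in\cc^{\mw^2}$.

If $\mv$ has an invariant lift, the corresponding singular points form a closed subvariety of $\cF$ which is smooth over $Y$. Along it $h=0$, so the family is locally trivial there. Let $\widetilde\cF\to Y$ be the blow-up of this subvariety; it resolves these singularities in every fiber. If there is no invariant lift, put $\widetilde\cF=\cF$.

For all but countably many $\tau$, every algebraic class on $X_\tau$ is invariant. So $\widetilde\cF$ is smooth over a nonempty Zariski open subset $Y^\circ\subset Y$. By Corollary~\ref{cor:normal} and Proposition~\ref{prop:canonical}, each smooth fiber has $h^{m,0}=1$, and its holomorphic $m$-form is $\Gamma$-invariant. We obtain a variation of Hodge structure
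$$
\mathbb V_\tau=H^m(\widetilde\cF_\tau,\qq)^\Gamma\supset T(\cF_\tau),\qquad\tau\in Y^\circ.
$$

Let $\Delta\subset Y$ be a disc centered at $\tau_0$. The relative dualizing sheaf of $\cF$ is trivial on the fibers, and the fibers are integral. So it has a generator $\omega$ over $\Delta$. This gives holomorphic forms $\omega_z$ on the fibers $\widetilde\cF_z$.

Only countably many points of $Y^\circ$ fail to be Hodge generic for $\mathbb V$. For fixed $B$, there are countably many choices of the action of $G$, of $\mv$, of the class of $H$, and of $\cF$. In the definition of a very general surface we exclude, for all these choices, the curves $A$ corresponding to points which lie outside $Y^\circ$ or are not Hodge generic. We also exclude the curves isogenous to $B$.

\subsection{The Mumford--Tate group}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:lift}(1), the set $W$ is the orbit of one isotropic vector $\mw$. The corresponding singular locus of $\cM_{\tau_0}$ is the image of the connected surface of Lemma~\ref{lem:exist}. Since $Q$ acts with finite stabilizers, this locus is a single $Q$-orbit. Therefore the singular points of $\widetilde\cF_{\tau_0}$ are nodes forming a single $\Gamma$-orbit.

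Near each node the family is $x_1^2+\dots+x_{2n}^2=h(z)$. Here $h\neq0$, because the nearby fibers are smooth. After absorbing a unit, we may write $h=z^{\mu}$.

Let $\delta_1,\dots,\delta_l$ be the vanishing cycles, and let $\delta\in\mathbb V_z$ be the $\Gamma$-average of $\delta_1$. Every $\delta_j$ has average $\pm\delta$. By Lemma~\ref{lem:PL}, the logarithm of the local monodromy on $\mathbb V$ is
$$
N(\alpha)=\pm l\mu\,\langle\alpha,\delta\rangle\,\delta,
$$
and
$$
\langle\omega_z,\delta\rangle=\langle\omega_z,\delta_1\rangle\neq0
$$
for small $z\neq0$. Lemma~\ref{lem:Sp} gives $\MT(T(F))=\GSp(T(F))$ for every Hodge generic fiber $F$ of $\cF$.

Define $M^\circ$ by \eqref{eq:product}. It is resolved by $(Q\times\widetilde F)/\Gamma$, whose $m$-th cohomology contains $H^m(\widetilde F,\qq)^\Gamma$. Assertions (1) and (2) now follow from Lemma~\ref{lem:level}.

The variety $F$ has canonical singularities and trivial canonical bundle. By the singular Beauville--Bogomolov decomposition \cite[Theorem~1.5]{HP19}, it has a finite quasi-\'etale cover which is a product of an abelian variety, Calabi--Yau varieties and irreducible symplectic varieties. By (2), there is only one factor of positive dimension. It is not abelian, since abelian varieties are dominated by products of curves. It is not symplectic, since $m$ is odd. This proves (3).

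In particular $F$ has irregularity zero. So $M^\circ\to Q/\Gamma$ is the Albanese morphism, and $F$ is its fiber.
\end{proof}

\begin{remark}\label{rem:components}
If $k\nmid\pi^*\mv$, there is no invariant lift, so $F$ is smooth. On surfaces with $\lambda=k$, that is, of types $2$ and $6$, the vectors $(0,nA_0+B_0,1)$ with $n\geqslant2$ give such examples in every odd dimension $2n-1\geqslant3$.

Suppose that $\mv$ has rank zero and is admissible in the sense of \cite{Pis26}. The curves of class $c$ form an irreducible family of dimension $n$ with smooth connected general member. All fibers of the support morphism have dimension at most $n+1$, by \cite[Corollary~1.3]{Yua23}; see also \cite[Section~1.2.4]{Pis26}. Every component of $M_{H,S}(\mv)$ has dimension $2n+1$, so it dominates this family. Hence $M_{H,S}(\mv)=M^\circ$.

In positive rank, the distinguished component of \cite{Pis26} is by definition birational to such a space, through an autoequivalence and wall crossing. Autoequivalences lift to $X$ \cite{BM17}, so they preserve both induced and exceptional vectors. Our theorems therefore apply to that component.
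\end{remark}

\subsection{Exceptional Mukai vectors}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:lift}(2), the singular locus $\Sigma$ of $\widetilde\cF_{\tau_0}$ is nonempty, smooth and of pure dimension $e\in\{0,2\}$. We first show that, along each component of $\Sigma$, the function $h$ in \eqref{eq:local} is a unit times a power of $z$. For $e=0$ this is clear.

Let $e=2$, and write $h=z^\mu h_\mu(y)+O(z^{\mu+1})$ with $h_\mu\neq0$. The singular scheme of $\widetilde\cF\to\Delta$ has ideal $(x,h,\partial_yh)$. Thus $\mu$ is the largest integer for which this scheme is flat modulo $z^\mu$. So $\mu$ and the ideal $I=(x,z^\mu)$ do not depend on the coordinates.

Let $\mathcal N$ be the quotient of the Zariski tangent bundle of the central fiber along $\Sigma$ by $T_\Sigma$. Let $\kappa$ be the Hessian of a local equation, viewed as a nondegenerate form on $\mathcal N$. The function $h_\mu$ is determined by the equation modulo $I^2$. Multiplying the equation by a unit multiplies $h_\mu$ and $\kappa$ by the same function. Hence $h_\mu\kappa^{-1}$ is a global section of $\operatorname{Sym}^2\mathcal N$. Its determinant is a nonzero section of $(\det\mathcal N)^2$, with the same zero set as $h_\mu$.

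On the other hand, the Yoneda square is a nondegenerate quadratic form on $\mathcal N$. It takes values in the line bundle with fibers
$$
\Ext^2_S(\pi_*\cG,\pi_*\cG)=\Ext^2_X(\cG,\cG)=H^2(X,\cO_X).
$$
So $(\det\mathcal N)^2$ becomes trivial on a finite cover of $\Sigma$, and a nonzero section of it has no zeros. Thus $h_\mu$ is a unit, as claimed.

Lemma~\ref{lem:PL} now applies. Let $l=\lev T(\cF_z)$, which is the same at all Hodge generic points. At such a point, $N$ lies in the Lie algebra of the Mumford--Tate group. Hence, for small Hodge generic $z$,
$$
0\neq N\omega_z\in F_z^{m-l}\cap\im N,
$$
where $F^\bullet_z$ is the Hodge filtration.

Let $z$ tend to $0$ through Hodge generic points of a ray. The filtrations $\exp\bigl(-\frac{\log z}{2\pi i}N\bigr)F^\bullet_z$ converge to $F^\bullet_{\lim}$. Since $N^2=0$, the exponential fixes $N\omega_z$. Passing to a convergent subsequence of the lines $\cc\,N\omega_z$, we obtain
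$$
F_{\lim}^{m-l}\cap\im N\neq0.
$$
Lemma~\ref{lem:PL}(3) gives $m-l\leqslant n$, that is, $l\geqslant n-1$. Now apply Lemma~\ref{lem:level} to the resolution $(Q\times\widetilde F)/\Gamma$ of $M^\circ$.
\end{proof}

\subsection{Comparison with Hilbert schemes}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The implication (1)$\Rightarrow$(2) is a Fourier--Mukai reduction of the kind carried out in \cite[Theorem~1.4]{Nue25} and \cite[Section~2]{Pis26}. Write $c\equiv aA_0+bB_0$, so that $d=\lambda a$ and $n=ab-r\chi$. Relative Fourier--Mukai transforms along $S\to B/G$ realize
$$
(r,a,b,\chi)\longmapsto(r+jkb,\ a+jk\chi,\ b,\ \chi),\qquad j\in\zz.
$$
By (1), no prime factor of $k$ divides both the new rank and the new fiber degree. Any other common prime factor divides $n$. Since $\mv$ is primitive, each such prime is a common factor for at most one residue class of $j$. By the Chinese remainder theorem, we may assume that $\gcd(r,d)=1$.

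A relative transform along $p$ then takes $\mv$, up to sign, to a vector of rank one \cite[Theorem~5.3]{Bri98}. Its target surface is isomorphic to $S$; see \cite[Section~2.1]{Pis26}. Moduli spaces for any two generic stability conditions are birational \cite[Theorem~1.3]{Nue25}, and (2) follows.

If (2) holds, the moduli space is dominated by $\Pic^0(S)\times X^n$, which gives (3).

Finally, suppose that (1) fails. Since $k$ is prime, $\mv$ is induced. As $n\geqslant3$, Theorem~\ref{thm:A} or~\ref{thm:B} gives a component which is not dominated by a product of curves. So (3) fails.
\end{proof}

\section{Enriques surfaces}\label{sec:enriques}

In this section $\pi:X\to S$ is the K3 cover of an Enriques surface, with involution $g$. Put $\Lambda=\Num(S)\cong U\oplus E_8(-1)$. There is an isometry $H^2(X,\zz)\cong U\oplus\Lambda\oplus\Lambda$ under which
$$
g^*(u,x,y)=(-u,y,x),\qquad\pi^*x=(0,x,x);
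$$
see \cite[Chapter~VIII]{BHPV}. The map $\pi_*:H_2(X,\zz)\to H_2(S,\zz)$ is surjective, because its cokernel is $H_2(\zz/2\zz,\zz)=0$. So every Mukai vector of even rank has a lift, that is, it is the pushforward of a class in the topological $K$-theory of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By \cite[Theorem~1.3]{NY20}, the space $M$ is a Calabi--Yau manifold of dimension $m=\mv^2+1$. It is birational to a moduli space with vector $(0,C,\chi)$, where $\chi\neq0$ and $C$ is a bisection of an elliptic fibration. In particular $C$ is primitive. The reflection associated with $\cO_S$ takes this vector to $\pm(-2\chi,C,0)$. By birational invariance under wall crossing \cite[Theorem~1.1]{NY20}, we may assume that $\mv$ has positive rank and that $c=c_1(\mv)$ is primitive. Then slope semistability equals slope stability for $\mv$.

We first choose a lift. The unimodular lattice $\Lambda$ is spanned by isotropic vectors, so there is a primitive isotropic $f\in\Lambda$ with $c\cdot f$ odd. Put $e=(0,f,-f)$. This is an isotropic class in $\ker\pi_*$. If a lift $\mw$ has first Chern class $(u,x,y)$, then $x+y=c$, so
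$$
\langle\mw,e\rangle=(x-y)\cdot f
$$
is odd. Adding a class $(0,x',-x')\in\ker\pi_*$, we arrange that $\langle\mw,e\rangle=1$. Adding a multiple of $e$, we arrange that $\mw^2=-2$.

Write $\mw=\frac12\pi^*\mv+t$. Then $2t=(2u,x-y,y-x)$ is primitive, and
$$
(2t)^2=-2\mv^2-8\leqslant-12.
$$
Take a very general period orthogonal to $t$. Its anti-invariant algebraic classes are the multiples of $2t$, so none has square $-2$ or $-4$. By surjectivity of the period map \cite[Chapter~VIII]{BHPV}, it is the period of an Enriques surface $S_0$. This surface contains no smooth rational curve, since such a curve would give an anti-invariant class of square $-4$.

The periods orthogonal to no class of square $-2$ or $-4$ form a connected subset of each component of the period domain. Over this subset $H$ stays ample. So $(S_0,H,\mv)$ is a deformation of $(S,H,\mv)$. Both occur in a complete family over a smooth connected quasi-projective base $Y$, namely a finite \'etale cover of an open subset of a Hilbert scheme.

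The algebraic lifts of $\mv$ on the cover $X_0$ of $S_0$ have the form $\mw'=\frac12\pi^*\mv+\alpha t$, where $\alpha=\langle\mw',e\rangle$ is an odd integer. Only $\alpha=\pm1$ gives $\mw'^2\geqslant-2$, and these two lifts are $\mw$ and $g^*\mw$.

There is a slope semistable sheaf $\cG$ on $(X_0,\pi^*H)$ with vector $\mw$: apply \cite[Theorem~8.1]{Yos01} to a generic polarization close to $\pi^*H$. Its pushforward is slope semistable, hence stable. Thus $\cG$ is stable, and it is the only such sheaf because $\mw^2=-2$. By Lemma~\ref{lem:local}, the space $M_{H,S_0}(\mv)$ has exactly one singular point, and this point is a node.

Choose a disc $\Delta\subset Y$ centered at $S_0$ over whose other points the moduli space is smooth. The central fiber is integral, and the other fibers have trivial canonical bundle. So the relative dualizing sheaf over $\Delta$ is trivial. By Lemma~\ref{lem:PL}, the local monodromy is a nonzero power of the transvection in a vanishing cycle on which the holomorphic $m$-form has nonzero period. Lemmas~\ref{lem:Sp} and~\ref{lem:level} finish the proof.
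\end{proof}

\appendix
\section{Hodge-theoretic tools}\label{app}

The first lemma is the standard computation of the period over a vanishing sphere, together with its Morse--Bott version.

\begin{lemma}\label{lem:PL}
Let $\mathcal Z\to\Delta$ be a flat projective family of relative dimension $m=2n-1$, smooth over $\Delta\setminus\{0\}$. Assume that the singular locus of the central fiber is a nonempty disjoint union of smooth varieties $\Sigma_j$ of the same dimension $e\in\{0,2\}$. Assume that along $\Sigma_j$ the family has local equation
$$
x_1^2+\dots+x_\rho^2=z^{\mu_j},\qquad\rho=2n-e\geqslant4.
$$
Let $\omega$ be a section of the relative dualizing sheaf which generates it near every $\Sigma_j$. Then the monodromy on $H^m(\mathcal Z_z,\qq)$ is $1+N$ with $N^2=0$, and the following hold for small $z\neq0$.
\begin{enumerate}
\item If $e=0$, then $N=\pm\sum_j\mu_j\langle\,\cdot\,,\delta_j\rangle\delta_j$, where the vanishing cycles $\delta_j$ satisfy $\int_{\delta_j}\omega_z\neq0$.
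\item $N\omega_z\neq0$.
\item $F^{n+1}_{\lim}\cap\im N=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing spheres form an $S^{\rho-1}$-bundle over $\Sigma_j$. Let $\epsilon_j$ be its orientation local system, and let
$$
r_j:H^m(\mathcal Z_z,\qq)\longrightarrow H^e(\Sigma_j,\epsilon_j)
$$
be restriction followed by integration over the spheres. The spheres have odd dimension. The Picard--Lefschetz formula, applied fiberwise over $\Sigma_j$, gives $N^2=0$ and
\begin{equation}\label{eq:PL}
\langle\alpha,N\alpha'\rangle=\pm\sum_j\mu_j\int_{\Sigma_j}r_j(\alpha)\cup r_j(\alpha'),
\end{equation}
with a sign depending only on $m$ and $e$.

Locally,
$$
\omega_z=u(x,y,z)\,dy\wedge\operatorname{Res}\frac{dx_1\wedge\dots\wedge dx_\rho}{\sum x_i^2-z^{\mu_j}},
$$
where $u$ is a unit. Rescale $x$ by $z^{\mu_j/2}$. The residue becomes $z^{\mu_j(\rho/2-1)}$ times a form which restricts to a volume form on the real unit sphere. Hence
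$$
r_j(\omega_z)=z^{\mu_j(\rho/2-1)}\bigl([\sigma_j]+o(1)\bigr).
$$
Here $\sigma_j$ is a holomorphic $e$-form on $\Sigma_j$ with values in $\epsilon_j$, locally a nonzero constant multiple of $u(0,y,0)\,dy$. For $e=0$ this proves (1). In both cases $\int_{\Sigma_j}\bar\sigma_j\wedge\sigma_j>0$. So \eqref{eq:PL} gives $\langle\bar\omega_z,N\omega_z\rangle\neq0$, which proves (2).

As a Hodge structure, the vanishing cohomology in degree $m$ is $\bigoplus_jH^e(\Sigma_j,\epsilon_j)(-\rho/2)$. The map $N:H^m_{\lim}\to H^m_{\lim}(-1)$ factors through it by morphisms of mixed Hodge structures \cite{Sai90}. So $\im N$ is a subquotient of $\bigoplus_jH^e(\Sigma_j,\epsilon_j)(1-\rho/2)$. Its Hodge filtration vanishes in degrees above $e+\rho/2-1=n-1+e/2\leqslant n$.
\end{proof}

Let $\mathbb V$ be a polarizable variation of Hodge structure with an integral lattice over a smooth connected variety. We use the following facts from \cite[Proposition~7.5]{Del72} and \cite[Lemma~4]{And92}. Outside a countable union of proper analytic subsets, the Mumford--Tate group is locally constant and contains a subgroup of finite index in the monodromy group. Such points are called \emph{Hodge generic}. At these points, the logarithm of any unipotent monodromy operator lies in the Lie algebra of the Mumford--Tate group. Moreover, Hodge substructures of tensor constructions extend to subvariations on the universal cover.

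\begin{lemma}\label{lem:Sp}
Let $\mathbb V$ be as above, of odd weight $m$, with $h^{m,0}=1$ and with a flat nondegenerate pairing of Hodge structures. Suppose that, at some Hodge generic point, a monodromy operator has the form $1+N$ with
$$
N=a\langle\,\cdot\,,\delta\rangle\delta,\qquad a\in\qq^\times,
$$
where $\delta$ is rational and not orthogonal to $H^{m,0}$. Then at every Hodge generic point, the Hodge substructure $T$ generated by $H^{m,0}$ satisfies $\MT(T)=\GSp(T)$.
\end{lemma}

\begin{proof}
It is enough to work at the given point. Decompose the fiber into irreducible Hodge substructures. The operator $N$ preserves each of them and has rank one, so $\delta$ lies in one of them. That summand is not orthogonal to $H^{m,0}$. It therefore has $h^{m,0}=1$ and equals $T$.

Let $\mathfrak m$ be the complexified Lie algebra of $\MT(T)$, which is reductive. By the same argument, $\delta$ lies in an irreducible $\mathfrak m$-submodule of $T_\cc$. This submodule is generated by the rational vector $\delta$, so it is defined over $\qq$. Hence $T_\cc$ is irreducible.

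The conjugates of $N$ span an ideal $\mathfrak n\subset\mathfrak m$. Choose a complementary ideal. Then $T_\cc=T'\otimes T''$, where $\mathfrak n$ acts irreducibly on $T'$ and trivially on $T''$. Since $N$ has rank one, $\dim T''=1$. So $\mathfrak n$ is an irreducible subalgebra of $\mathfrak{sp}(T_\cc)$ generated by operators of rank one. By \cite[Lemme~5.11]{Del74}, such a subalgebra equals $\mathfrak{sp}(T_\cc)$. Finally, $\MT(T)$ contains the scalars because $m\neq0$.
\end{proof}

For a polarizable rational Hodge structure $T$, let $\lev T$ be the largest $i$ such that the Lie algebra of $\MT(T)$ has a nonzero component of type $(-i,i)$. The following is Schoen's criterion \cite{Sch96}.

\begin{lemma}\label{lem:level}
Let $Z$ be a smooth projective variety, and let $T\subset H^m(Z,\qq)$ be an irreducible Hodge substructure with $T^{m,0}\neq0$.
\begin{enumerate}
\item If $m$ is odd and $\MT(T)=\GSp(T)$, then $\lev T=m$.
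\item If $T$ lies in the Tannakian category generated by the cohomology of smooth projective varieties of dimension at most $l$, then $\lev T\leqslant l$.
\item If $Z$ is dominated by a product of varieties of dimension at most $l$, then $\lev T\leqslant l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism $\mathfrak{sp}(T)\cong(\operatorname{Sym}^2T)(m)$ gives (1).

In (2), let $T_1,\dots,T_s$ be cohomology groups of such varieties which generate a category containing $T$. Then $\MT(T)$ is a quotient of $\MT(\bigoplus T_i)$. So its Lie algebra is a subquotient of the Hodge structure $\bigoplus\operatorname{End}(T_i)$. The latter has no component of type $(-i,i)$ with $i>l$.

In (3), we may assume that the product $P$ is smooth and projective. Resolve the dominant map by $\widetilde P\to P$. The composite
$$
H^m(Z,\qq)\longrightarrow H^m(\widetilde P,\qq)\longrightarrow H^m(P,\qq)
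$$
is injective on holomorphic forms, and hence on $T$. Now apply (2) and the K\"unneth formula.
\end{proof}

\end{document}
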